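\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Transition densities on arbitrary closed state spaces]
{Transition Densities of Degenerate Diffusions on Arbitrary Closed State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
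We consider a diffusion whose drift and covariance matrix are smooth, but
whose covariance need only be positive semidefinite on a closed state space.
Affine and polynomial diffusions are of this type. The covariance then has in
general no Lipschitz square root, the boundary can be reached, and
H\"ormander's theorem does not decide whether there is a transition density.
We settle this question for real analytic coefficients on an arbitrary closed
state space. A density exists if and only if the bracket condition holds at one
point and the state space misses an explicit analytic set. Under the bracket
condition the singular part of the law is exactly the mass absorbed in this
set. The sufficient condition extends to smooth coefficients. The main tool is
an identity theorem for all weak solutions: a diffusion with analytic
coefficients spends no time in the zero set of an analytic function, unless it
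is absorbed there forever. No uniqueness in law is assumed. The results are
illustrated on polyhedra and on positive semidefinite matrices.
\end{abstract}

\maketitle

\noindent\textbf{Key words and phrases: transition density, H\"ormander
condition, polynomial diffusion, affine process, stochastic invariance.}\\
\textbf{MSC 2020 Classification: 60J60, 60J35, 35H10}

\section{Introduction}

Many random quantities are confined to a region: variances are nonnegative,
gene frequencies lie in a simplex, covariance matrices lie in a cone. A
diffusion respects such a constraint because its noise dies out at the
boundary. Does its law at a positive time have a density, or does some mass
collect where the noise degenerates? Likelihood inference and density
expansions presuppose an answer to this question.

In mathematical terms, we are given an operator
\begin{equation}\label{eq:G}
  Gf=\tfrac12\tr(a\nabla^2f)+b\cdot\nabla f
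\end{equation}
with smooth coefficients, and a solution $X$ of its martingale problem with
values in a closed set $E$. If $a=\sigma\sigma^\top$ for a smooth $\sigma$, then
H\"ormander's theorem \cite{Hor} gives a density under a condition on Lie
brackets. Ole\u{\i}nik and Radkevi\v{c} \cite{OR} treat matrices $a$ which are
positive semidefinite on an open set, and Bell and Mohammed \cite{BM} allow the
bracket condition for smooth vector fields to fail on a non-characteristic
hypersurface. However, already for $G=x\partial_x^2+\beta\partial_x$ on
$[0,\infty)$ the covariance changes sign at the boundary. For $\beta=0$ the
brackets span everywhere, and yet the law has an atom.

Previous work on this situation is of two kinds. Local methods give a density on
the open set where the process is elliptic or hypoelliptic, see
\cite{FP,BC,HLT,Rom,FJR}. The mass of the complement then has to be controlled
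separately, as discussed in \cite[Section~2]{FJR}. Global results exploit a
special structure. They are available for affine processes on
$\R_+^m\times\R^n$ \cite{FMS}, for Wishart processes \cite{Bru}, for polynomial
diffusions on the sphere and a subclass of those on the ball \cite{LP}, and for
Kimura operators on manifolds with corners \cite{EM,EP}. The results of
\cite{EP} require the drift to be, on each boundary hypersurface, either
everywhere tangent or everywhere transversal. For polynomial diffusions on
semialgebraic sets, Filipovi\'c and Larsson \cite[Theorem~5.3]{FL} construct one
solution which spends no time on the boundary, assuming a strictly inward drift
and algebraic conditions on $E$. To our knowledge no general criterion has been
available, even for polynomial diffusions.

This article gives a necessary and sufficient criterion for all real analytic
coefficients and all closed state spaces (Theorem~\ref{thm:criterion}). If $a$ is
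invertible somewhere, it reads as follows. Let $V_1,\dots,V_d$ be the rows of
$a$, viewed as vector fields. \emph{There is a transition density if and only if
for each $x\in E$ some finite composition of $G,V_1,\dots,V_d$, applied to
$\det a$, is nonzero at $x$.} In general $\det a$ is replaced by a function built
from Lie brackets. For smooth coefficients the condition remains sufficient
(Theorem~\ref{thm:density}). As a consequence, every polynomial diffusion with a
density on a compact state space is uniformly exponentially ergodic in total
variation (Corollary~\ref{cor:ergodic}).

These results rest on two facts about zero sets, which form
Theorem~\ref{thm:identity}. First, outside a countable set of times, $f(X_t)=0$
forces $Gf(X_t)=0$ almost surely. We prove this on a submanifold of minimal
dimension which is charged at uncountably many times. On such a submanifold the
transversal noise is too weak to conceal a transversal drift. Second, in the
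analytic case every set which is invariant in a formal, algebraic sense is
absorbing for \emph{every} solution. Invariance theorems for non-Lipschitz
coefficients, such as \cite{ABI}, provide one solution that stays in a given set,
which does not suffice when uniqueness is unknown. Our proof uses the ascending
chain condition, as is classical for ordinary differential equations (see
\cite{NY,GP}). The new step is to use positivity to turn the resulting algebraic
relation into a closed inequality for Laplace transforms.

Section~\ref{sec:background} provides background, Section~\ref{sec:main} states
and discusses the results, and Section~\ref{sec:proofs} contains the proofs. In
Sections~\ref{sec:polyhedra} and~\ref{sec:matrices} the criterion is evaluated on
polyhedra and on the cone of positive semidefinite matrices.

\subsection{Notation}
Throughout, $U\subset\R^d$ is open and connected, and $a\colon U\to\Sym^d$ and
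$b\colon U\to\R^d$ are smooth, that is $C^\infty$. Here $\Sym^d$ denotes the
symmetric matrices and $\Sym^d_+$ the positive semidefinite ones. We set
$U_+=\{x\in U:a(x)\in\Sym^d_+\}$. Analytic means real analytic. A \emph{state
space} is a nonempty, relatively closed set $E\subset U$. Constants $C$ may change
from line to line.

\section{Background: Martingale problems and hypoellipticity}
\label{sec:background}

\subsection{Solutions}
Define
\[
  \Gamma(f,g)=\nabla f^\top a\nabla g,\qquad
  V_i=\sum_j a_{ij}\partial_j\quad(1\le i\le d),\qquad
  V_0=\sum_j\Big(b_j-\tfrac12\sum_i\partial_ia_{ij}\Big)\partial_j .
\]
Then $G=\frac12\sum_{i=1}^d\partial_iV_i+V_0$, and
\begin{equation}\label{eq:leibniz}
  G(fg)=fGg+gGf+\Gamma(f,g),\qquad V_if=G(x_if)-x_iGf-b_if .
\end{equation}

A \emph{solution} is a continuous adapted $U$-valued process $(X_t)_{t\ge0}$, on a
filtered probability space satisfying the usual conditions, such that
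\[
  M^f_t=f(X_t)-f(X_0)-\int_0^tGf(X_s)\dd s
\]
is a local martingale for every $f\in C^\infty(U)$. The initial law is arbitrary.
One has $\langle M^f\rangle=\int_0^\cdot\Gamma(f,f)(X_s)\dd s$. Taking $f$ linear
shows that a solution almost surely never leaves $U_+$. For $f\in C_c^\infty(U)$
the process $M^f$ is a martingale, and the Burkholder--Davis--Gundy inequality
gives
\begin{equation}\label{eq:BDG}
  \E\big[|f(X_{s+h})-f(X_s)|^4\big]\le C_fh^2,\qquad s\ge0,\ 0\le h\le1 .
\end{equation}

A \emph{Markov solution} on a state space $E$ is a family $(P_t)_{t\ge0}$ of
probability kernels on $E$ with $P_{s+t}=P_sP_t$, such that for each $x\in E$ there
is a solution with $X_0=x$ and marginal laws $P_t(x,\cdot)$. The transition
function of a well-posed martingale problem on $E$ is an example.

\subsection{Two classical theorems}
We use the following results.
\begin{itemize}
\item \emph{H\"ormander's theorem} \cite[Theorem~1.1]{Hor}. Let $Y_0,\dots,Y_r$ be
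smooth vector fields on an open subset of $\R^n$ whose Lie algebra spans $\R^n$ at
each point, and let $c$ be smooth. Then every distribution $p$ with
$(\sum_{k=1}^rY_k^2+Y_0+c)p=0$ is a smooth function.
\item \emph{Frisch's theorem} \cite[Th\'eor\`eme~(I,9)]{Fri}. The ring of germs of
analytic functions near a compact cube in $\R^d$ is Noetherian.
\end{itemize}
For polynomial data, Hilbert's basis theorem can replace Frisch's theorem. Recall
also that the zero set of a nonzero analytic function on $U$ is a Lebesgue null
set.

\section{The density criterion}\label{sec:main}

\subsection{Definitions and main results}

\subsubsection{The core of a zero set}
Let $\D$ be the countable set of all finite compositions of the operators
$G,V_1,\dots,V_d$, including the identity. The \emph{core} of $f\in C^\infty(U)$ is
the relatively closed set
\begin{equation}\label{eq:core}
  N(f)=\{x\in U: Df(x)=0\text{ for all }D\in\D\}\subset\{f=0\}.
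\end{equation}
If $a,b,f$ are analytic, let $J_f$ be the ideal generated by $\{Df:D\in\D\}$ in the
ring of analytic functions on $U$. By \eqref{eq:leibniz}, $J_f$ is the smallest
ideal which contains $f$ and is \emph{$G$-stable}, that is, mapped into itself by
$G$. Its zero set is $N(f)$.

\begin{theorem}[Identity theorem]\label{thm:identity}
Let $X$ be a solution and $f\in C^\infty(U)$.
\begin{itemize}
\item[(i)] For all but countably many $t\ge0$ one has
$\P\big(f(X_t)=0,\ X_t\notin N(f)\big)=0$.
\item[(ii)] If $a$, $b$ and $f$ are analytic, then $N(f)$ is absorbing. That is,
almost surely $X_t\in N(f)$ for all $t\ge\inf\{s\ge0:X_s\in N(f)\}$.
\end{itemize}
\end{theorem}

\subsubsection{Existence of densities}
Let $\V$ be the smallest set of vector fields which contains $V_1,\dots,V_d$ and is
closed under $Y\mapsto[V_j,Y]$ for $0\le j\le d$. Call $x\in U$ \emph{regular} if
$\V$ spans $\R^d$ at $x$ and the rank of $a$ is constant near $x$. Call
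$\Delta\in C^\infty(U)$ a \emph{discriminant} if every point with $\Delta(x)\ne0$ is
regular. For example, $\det a$ is always a discriminant.

\begin{theorem}\label{thm:density}
Let $\Delta$ be a discriminant, $O=\{\Delta\ne0\}$ and $N=N(\Delta)$.
\begin{itemize}
\item[(i)] For every solution $X$ there is $p\in C^\infty((0,\infty)\times O)$ such
that, for each $t>0$, the law of $X_t$ restricted to $O$ has density $p(t,\cdot)$.
For all but countably many $t$ one has $\P(X_t\in O\cup N)=1$.
\item[(ii)] Let $(P_t)$ be a Markov solution on $E$. Suppose that
$N\cap E=\emptyset$, or that $a,b,\Delta$ are analytic. Then $P_t(x,\cdot)$ is carried
by $O\cup N$ for every $t>0$ and $x\in E$. In particular, if $N\cap E=\emptyset$, then
all these laws are absolutely continuous.
\item[(iii)] If $N\cap E=\emptyset$ and $(t,x)\mapsto P_t(x,\cdot)$ is weakly
continuous on $(0,\infty)\times E$, then it is continuous there in total variation.
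In particular $(P_t)$ is strong Feller.
\end{itemize}
\end{theorem}

\subsubsection{The analytic case}
Suppose $a$ and $b$ are analytic and consider the condition
\begin{equation}\label{eq:H}
  \V\text{ spans }\R^d\text{ at some point of }U. \tag{H}
\end{equation}
Under \eqref{eq:H} there is a nonzero analytic discriminant. Indeed, choose
$Y_1,\dots,Y_d\in\V$ which are linearly independent somewhere, and multiply
$\det(Y_1,\dots,Y_d)$ by a minor of $a$ which has maximal order among those that do
not vanish identically. For such a $\Delta$ the set $N(\Delta)$ is Lebesgue null and
absorbing. Theorem~\ref{thm:density} therefore gives the Lebesgue decomposition of
$P_t(x,\cdot)$: its singular part is the mass absorbed in $N(\Delta)$ up to time $t$.

\begin{theorem}\label{thm:criterion}
Let $a$ and $b$ be analytic, and let $E$ be a state space such that an $E$-valued
solution starts from each of its points. The following are equivalent.
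\begin{itemize}
\item[(a)] From each $x\in E$ there starts an $E$-valued solution whose marginal laws
are absolutely continuous along some sequence $t_n\downarrow0$.
\item[(b)] For every $E$-valued solution, the law of $X_t$ is absolutely continuous
for all but countably many $t$.
\item[(c)] Condition \eqref{eq:H} holds, and $N(f)\cap E=\emptyset$ for every nonzero
analytic $f$.
\item[(d)] There is an analytic discriminant $\Delta$ with
$N(\Delta)\cap E=\emptyset$.
\end{itemize}
A Markov solution on $E$ has absolutely continuous laws $P_t(x,\cdot)$ for all $t>0$
and $x\in E$ if and only if these conditions hold.
\end{theorem}

By (c), it is enough to test (d) on any single nonzero analytic discriminant.

\subsubsection{Polynomial diffusions}
These are the solutions for which $U=\R^d$, the entries of $a$ are polynomials of
degree at most two, and $b$ is affine. Suppose $E$ is compact and an $E$-valued
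solution starts from each of its points. The moment formula
\cite[Theorem~3.1]{FL} states that $\E[q(X_t)\mid\F_s]=e^{(t-s)G}q(X_s)$ for all
polynomials $q$. By the Stone--Weierstrass theorem there is then a unique Markov
solution on $E$, and it is weakly continuous in $(t,x)$.

\begin{corollary}\label{cor:ergodic}
A polynomial diffusion on a compact state space which satisfies the conditions of
Theorem~\ref{thm:criterion} has a unique invariant law $\pi$, and there are $C,c>0$
with
\[
  \sup_{x\in E}\|P_t(x,\cdot)-\pi\|_{\mathrm{TV}}\le Ce^{-ct},\qquad t\ge0 .
\]
\end{corollary}

\subsection{Discussion}

\begin{remark}
For polynomial $a$ and $b$ of any degree the criterion is a finite computation.
Start with the polynomial ideal generated by a polynomial discriminant, and
repeatedly adjoin $Gg,V_1g,\dots,V_dg$ for each generator $g$. By Hilbert's basis
theorem the ideal eventually stops growing, and its zero set is then $N(\Delta)$.
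The module generated by $\V$ is found in the same way, which decides \eqref{eq:H}.

For instance, let $G=x\partial_x^2+y\partial_x+(x-y)\partial_y$ on $E=\R_+^2$. Here
$V_1=2x\partial_x$ and $[V_0,V_1]=2(y-1)\partial_x-2x\partial_y$, so $\Delta=x$ is a
discriminant. The procedure stops at the ideal $(x,y)$. Hence each $P_t(z,\cdot)$,
$t>0$, consists of a density and a possible atom at the origin.
\end{remark}

\begin{remark}
The bracket condition at all points of $E$ is neither necessary nor sufficient. For
$G=x\partial_x^2+\beta\partial_x$ on $[0,\infty)$ one has $V_1=2x\partial_x$ and
$V_0=(\beta-1)\partial_x$. Thus $\V$ spans at $0$ exactly when $\beta\ne1$, whereas
$N(x)=\emptyset$ exactly when $\beta\ne0$.
\end{remark}

\begin{remark}
By Fubini's theorem, Theorem~\ref{thm:identity}(i) implies that $X$ spends zero
Lebesgue time in $\{f=0\}\setminus N(f)$. Hence the zero-time property in
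\cite[Theorem~5.3]{FL} holds for every solution. Epstein and Pop
\cite[Section~1]{EP} raise the possibility that, without their assumption on the
drift, a path is held in a boundary face for a while and emerges later.
Theorem~\ref{thm:identity} excludes this for zero sets of analytic functions when
the coefficients are analytic. For smooth coefficients it does occur. Take
$G=\varphi(y)\partial_x+\partial_y$ with $\varphi=0$ on $(-\infty,1]$ and $\varphi>0$
on $(1,\infty)$. The origin lies in $N(x)$, and the solution started there leaves
$\{x=0\}$ at time $1$.
\end{remark}

\begin{remark}
The exceptional times in Theorem~\ref{thm:identity}(i) cannot be removed, even when
$f(X)$ is random. Let $G=x\partial_x^2+(1-y)^2\partial_x+\partial_y$ and start at the
origin. Since $G^3x=2$, the core $N(x)$ is empty. The Riccati equation
$\psi'=-\psi^2$, $\psi(0)=\lambda$, gives for the first coordinate
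\[
  \E\big[e^{-\lambda X^1_1}\big]
  =\exp\Big(-\int_0^1\frac{\lambda(1-s)^2}{1+\lambda(1-s)}\dd s\Big).
\]
Letting $\lambda\to\infty$ shows that $\P(X^1_1=0)=e^{-1/2}$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:identity}(ii) does not follow from the size of the coefficients
near $N(f)$. The transversal covariance is in general of the order of the distance
to $N(f)$, and this does not prevent escape. For example, with $b=0$ and
$a(x)=|x|\,\mathrm{Id}$ on $\R^2$, a time-changed planar Brownian motion leaves the
origin. This is a variant of Girsanov's example \cite{Gir}.
\end{remark}

\begin{remark}
Necessity of the criterion is proved only for analytic coefficients. We make no
claim about the behavior of the density near $\{\Delta=0\}$, where it can be
unbounded, nor about uniqueness in law.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of auxiliary results}

\subsubsection{Negligible sets}
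Fix a solution $X$. Call a Borel set $S\subset U$ \emph{negligible} if
$\P(X_t\in S)=0$ for all but countably many $t$. Borel subsets and countable unions
of negligible sets are negligible, and so is $U\setminus U_+$.

\begin{lemma}\label{lem:negligible}
Let $q\in C_c^\infty(U)$ and let $S\subset\{q=0,\ Gq\ne0\}$ be a Borel set. Suppose
\begin{equation}\label{eq:slow}
  \E\big[q(X_{s+h})^2;\,X_s\in S\big]\le Ch^2,\qquad s\ge0,\ 0\le h\le1 .
\end{equation}
Then $S$ is negligible.
\end{lemma}

\begin{proof}
After splitting $S$ into countably many pieces and possibly changing the sign of
$q$, we may assume $Gq\ge\varepsilon>0$ on $S$. Put $B_t=\{X_t\in S\}$ and suppose
that $S$ is not negligible. Then there are $\eta>0$ and a bounded uncountable set
$T\subset[0,\infty)$ with $\P(B_t)\ge\eta$ for $t\in T$.

The $\sigma$-algebra generated by $X$ is countably generated, so the associated
space $L^1$ is separable. The uncountable set $\{(t,1_{B_t}):t\in T\}$ in
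$\R\times L^1$ therefore contains distinct points at arbitrarily small distance.
Thus there are $s_n<t_n$ in $T$ with
\[
  h_n:=t_n-s_n\to0,\qquad \P(B_{s_n}\setminus B_{t_n})\to0 .
\]
The map $u\mapsto Gq(X_u)\in L^1$ is uniformly continuous on bounded intervals.
Since $q(X_{s_n})=0$ on $B_{s_n}$, the martingale property gives
\[
  \E[q(X_{t_n});B_{s_n}]=\int_{s_n}^{t_n}\E[Gq(X_u);B_{s_n}]\dd u
  \ge h_n(\varepsilon\eta-o(1)).
\]
On the other hand $q(X_{t_n})=0$ on $B_{t_n}$. By the Cauchy--Schwarz inequality
and \eqref{eq:slow},
\[
  \E[q(X_{t_n});B_{s_n}]=\E[q(X_{t_n});B_{s_n}\setminus B_{t_n}]
  \le Ch_n\,\P(B_{s_n}\setminus B_{t_n})^{1/2}=o(h_n).
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:noise}
If $g$ is smooth on an open subset of $U$, then $\{g=0,\ \Gamma(g,g)\ne0\}$ is
negligible.
\end{lemma}

\begin{proof}
Using countably many cutoff functions we may assume $g\in C_c^\infty(U)$. Apply
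Lemma~\ref{lem:negligible} to $q=g^2$. On $\{g=0\}$ one has $Gq=\Gamma(g,g)$, and
\eqref{eq:slow} follows from \eqref{eq:BDG}.
\end{proof}

\begin{proposition}\label{prop:drift}
For every $f\in C^\infty(U)$ the set $\{f=0,\ Gf\ne0\}$ is negligible.
\end{proposition}

\begin{proof}
Suppose that $S=\{f=0,\ Gf\ne0\}\cap U_+$ is not negligible. In Step 1 we pass to a
submanifold of minimal dimension. In Step 2 we verify \eqref{eq:slow} for its normal
coordinates, and in Step 3 we obtain a contradiction.

\textbf{Step 1.} Among the smooth embedded submanifolds $M\subset U$ for which
$S\cap M$ is not negligible, choose one of minimal dimension $m$. This is possible
because $U$ itself is such a submanifold. Since countably many charts cover $M$, we
may assume that $M=\{z=0\}$ in an open set $Q\subset U$ with smooth coordinates
$(y,z)\colon Q\to\R^m\times\R^{d-m}$.

For $g\in C^\infty(Q)$ the set $\{z=0,\ g=0,\ \nabla_yg\ne0\}$ is empty or a
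submanifold of dimension $m-1$. By minimality,
\begin{equation}\label{eq:minimal}
  S\cap M\cap\{g=0,\ \nabla_yg\ne0\}\quad\text{is negligible.}
\end{equation}
Put $\gamma=\sum_j\Gamma(z_j,z_j)$. By Lemma~\ref{lem:noise}, $\gamma$ vanishes on $M$
outside a negligible set. Apply \eqref{eq:minimal} to $\gamma$, to $f$ and to each
$\partial_{y_i}f$. We obtain a non-negligible Borel set $S_0\subset S\cap M$, which we
may take to have compact closure in $Q$, such that
\begin{equation}\label{eq:flat}
  \gamma=0,\qquad\nabla_y\gamma=0,\qquad\nabla_yf=0,\qquad\nabla_y^2f=0
  \qquad\text{on }S_0 .
\end{equation}

\textbf{Step 2.} Let $\chi\in C_c^\infty(Q)$ equal $1$ near the closure of $S_0$, and
put $w=\chi^2|z|^2$. We claim that
\begin{equation}\label{eq:Gw}
  |Gw(x')|\le C\big(\sqrt{w(x')}+1\wedge|x'-x|^2\big),\qquad x\in S_0,\ x'\in U .
\end{equation}
By compactness there is $\delta>0$ such that the following holds whenever $x\in S_0$
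and $|x'-x|\le\delta$. We have $\chi=1$ near $x'$, so that $Gw=\gamma+2z\cdot Gz$ at
$x'$. Moreover, Taylor's formula at $x$ in the coordinates $(y,z)$, together with
\eqref{eq:flat}, gives $|\gamma(x')|\le C(|z(x')|+|x'-x|^2)$. This proves
\eqref{eq:Gw} for $|x'-x|\le\delta$. For $|x'-x|>\delta$ it holds because $Gw$ is
bounded.

Let $g_0=\chi$ and $g_i=\chi x_i$ for $1\le i\le d$. For $x\in S_0$,
\[
  \chi(x')(x_i'-x_i)=g_i(x')-g_i(x)-x_i\big(g_0(x')-g_0(x)\big).
\]
Distinguishing the cases $\chi(x')\ge\frac12$ and $\chi(x')<\frac12$, we find
$1\wedge|x'-x|^2\le C\sum_{i=0}^d|g_i(x')-g_i(x)|^2$. Hence \eqref{eq:BDG} yields
$\E[1\wedge|X_{s+u}-X_s|^2;X_s\in S_0]\le Cu$ for $u\le1$.

Now fix $s$ and put $\varphi(h)=\E[w(X_{s+h});X_s\in S_0]$. As $w=0$ on $S_0$, the
martingale property and \eqref{eq:Gw} give
\[
  \varphi(h)\le C\int_0^h\big(\sqrt{\varphi(u)}+u\big)\dd u,\qquad h\le1 .
\]
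The finite number $\Phi=\sup_{u\le h}\varphi(u)$ thus satisfies
$\Phi\le Ch\sqrt\Phi+Ch^2$. Therefore $\varphi(h)\le Ch^2$, with $C$ independent of
$s$.

\textbf{Step 3.} By Step 2, Lemma~\ref{lem:negligible} applies to $q=\chi z_j$ and
shows that $S_0\cap\{Gz_j\ne0\}$ is negligible for each $j$. So there is $x\in S_0$
with $Gz_j(x)=0$ for all $j$. Since $a(x)$ is positive semidefinite and
$\gamma(x)=0$, we also have $\Gamma(z_j,\cdot)(x)=0$ for all $j$. Writing
$\xi=(y,z)$, the chain rule reads
\[
  Gf=\sum_k\partial_{\xi_k}f\;G\xi_k
  +\tfrac12\sum_{k,l}\partial_{\xi_k}\partial_{\xi_l}f\;\Gamma(\xi_k,\xi_l).
\]
At $x$, the terms that involve a $z$-coordinate vanish by what was just shown. The
others vanish by \eqref{eq:flat}. Thus $Gf(x)=0$, contradicting $x\in S$.
\end{proof}

\subsubsection{A vanishing lemma}
The next lemma takes the place of Gronwall's inequality. Its middle step is an
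interpolation inequality of Landau--Kolmogorov type.

\begin{lemma}\label{lem:vanish}
Let $n\ge1$ and let $Z^0,\dots,Z^n$ be bounded continuous adapted processes. Suppose
that for each $k<n$ one has $Z_0^k=0$ and $Z^k-\int_0^\cdot Z^{k+1}_s\dd s$ is a
martingale. Suppose also that
\[
  Z^0\ge0\qquad\text{and}\qquad|Z^n|\le C\sum_{k<n}|Z^k| .
\]
Then $Z^0$ vanishes identically, almost surely.
\end{lemma}

\begin{proof}
Iterating the martingale property gives, for $s,t\ge0$,
\begin{equation}\label{eq:taylor}
  \E[Z^0_{t+s}\mid\F_t]=\sum_{k<n}\frac{s^k}{k!}Z^k_t
  +\E\Big[\int_0^s\frac{(s-u)^{n-1}}{(n-1)!}Z^n_{t+u}\dd u\,\Big|\,\F_t\Big].
\end{equation}
For $\lambda\ge1$ put $\|Z\|=\int_0^\infty e^{-\lambda t}\,\E|Z_t|\dd t$, which is
finite for bounded $Z$. Take $t=0$ in \eqref{eq:taylor}, then expectations, then the
Laplace transform in $s$. Since $\E|Z_s^0|=\E Z_s^0$, we get
\begin{equation}\label{eq:laplace}
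  \|Z^0\|\le\lambda^{-n}\|Z^n\| .
\end{equation}
Next use \eqref{eq:taylor} with $s=j/\lambda$ for $j=0,\dots,n-1$. A time shift by at
most $j/\lambda$ multiplies $\|\cdot\|$ by at most $e^j$. Together with
\eqref{eq:laplace} this yields
\[
  \Big\|\sum_{k<n}\frac{j^k}{k!}\lambda^{-k}Z^k\Big\|
  \le e^j\Big(\|Z^0\|+\frac{j^n}{n!}\lambda^{-n}\|Z^n\|\Big)
  \le C\lambda^{-n}\|Z^n\| .
\]
The matrix $(j^k/k!)_{0\le j,k<n}$ is invertible, being a Vandermonde matrix with
rescaled columns. Hence $\|Z^k\|\le C\lambda^{k-n}\|Z^n\|$ for $k<n$, with $C$
independent of $\lambda$. The last hypothesis now gives
$\|Z^n\|\le C\lambda^{-1}\|Z^n\|$. For large $\lambda$ this forces $\|Z^n\|=0$, and then
$\|Z^0\|=0$ by \eqref{eq:laplace}. Continuity of the paths completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:identity}}

\begin{proof}[Proof of (i)]
For smooth $g$, the second identity in \eqref{eq:leibniz} shows that
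\[
  \{g=0,\ V_ig\ne0\}\subset\{g=0,\ Gg\ne0\}\cup\{x_ig=0,\ G(x_ig)\ne0\}.
\]
By Proposition~\ref{prop:drift}, the set $\{g=0,\ Ag\ne0\}$ is therefore negligible for
each $A\in\{G,V_1,\dots,V_d\}$. Let $x\in\{f=0\}\setminus N(f)$. A shortest composition
which, applied to $f$, is nonzero at $x$ has the form $AD$ with $Df(x)=0$. Thus
$\{f=0\}\setminus N(f)$ is covered by the countably many negligible sets
$\{Df=0,\ ADf\ne0\}$.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $N=N(f)$. We first prove a local statement and then globalize it.

\textbf{Step 1.} Let $B$ be an open ball, with center $c$ and radius $r$, whose closure
lies in a compact cube $K\subset U$. Let $X$ be a solution with $X_0\in N\cap B$, and
let $\zeta$ be its exit time from $B$. We show that $X_s\in N$ for all $s<\zeta$.

Stopping at $\zeta$ would not preserve the analytic form of the generator, so we slow
the process down instead. Put $\psi(x)=r^2-|x-c|^2$ and
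$A_s=\int_0^s\psi(X_u)^{-1}\dd u$ for $s<\zeta$. Let $\theta$ be the inverse of $A$ on
$[0,A_{\zeta-})$, and set $\theta_t=\zeta$ for $t\ge A_{\zeta-}$. If $A_{\zeta-}<\infty$,
then $\zeta\le r^2A_{\zeta-}<\infty$ and $\psi(X_\zeta)=0$. So in all cases
\[
  \theta_t=\int_0^t\psi(X_{\theta_u})\dd u\le r^2t .
\]
The $\theta_t$ are bounded stopping times, and the range of $\theta$ contains
$[0,\zeta)$. The process $\widetilde X_t=X_{\theta_t}$ is continuous and stays in the
closure of $B$. Put $L=\psi G$. By optional sampling,
\[
  g(\widetilde X_t)-\int_0^tLg(\widetilde X_u)\dd u
\]
is an $(\F_{\theta_t})$-martingale for every $g\in C^\infty(U)$.

Fix $D\in\D$ and let $g=(Df)^2$. As $J_f$ is a $G$-stable ideal, all the functions
$L^kg$ belong to $J_f$. Hence they vanish at $\widetilde X_0\in N$. By Frisch's theorem
there are $n\ge1$ and functions $c_k$, analytic near $K$, with
\[
  L^ng=\sum_{k<n}c_k\,L^kg\qquad\text{on }K .
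\]
Thus Lemma~\ref{lem:vanish} applies to $Z^k=L^kg(\widetilde X)$ and gives
$Df(\widetilde X)\equiv0$ almost surely. Since $\D$ is countable, $\widetilde X$ never
leaves $N$.

\textbf{Step 2.} For an arbitrary solution, let $\tau$ be the hitting time of $N$ and
$\tau'=\inf\{t\ge\tau:X_t\notin N\}$. On $\{\tau'<\infty\}$ we have $X_{\tau'}\in N$,
because $N$ is closed. Consequently $X$ is outside $N$ at times arbitrarily soon after
$\tau'$. If $\P(\tau'<\infty)>0$, then for some ball $B$ as in Step 1 the event
$\{\tau'<\infty,\ X_{\tau'}\in B\}\in\F_{\tau'}$ has positive probability. Conditionally
on this event, $X_{\tau'+\cdot}$ is a solution which starts in $N\cap B$. This
contradicts Step 1.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:density} and~\ref{thm:criterion}}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
\textbf{(i)} On $O$ the rank of $a$ is locally constant, and hence so is its signature.
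Thus $O_+=O\cap U_+$ is open and closed in $O$. Solutions do not visit
$O\setminus O_+$, and we set $p=0$ there.

On $O_+$ the nonzero eigenvalues of $a$ are locally bounded away from zero. By the
holomorphic functional calculus, $\sigma=(a/2)^{1/2}$ and its pseudo-inverse $\sigma^+$
are smooth on $O_+$. Let $\sigma_1,\dots,\sigma_d$ be the columns of $\sigma$, viewed as
vector fields. Since $a=2\sigma^2$ and $\sigma=\frac12a\sigma^+$, they generate the same
$C^\infty(O_+)$-module as $V_1,\dots,V_d$. The formal adjoint $G^*$ satisfies
\[
  G^*-\partial_t=\sum_k\sigma_k^2+Y_0-\dv V_0,\qquad
  Y_0=-(\partial_t+V_0)+\sum_k(\dv\sigma_k)\sigma_k .
\]
The $C^\infty$-module spanned by the Lie algebra of $Y_0,\sigma_1,\dots,\sigma_d$ is
closed under brackets. It contains $V_1,\dots,V_d$ and $\partial_t+V_0$, and therefore
all of $\V$. So it spans $\R^{1+d}$ at each point of $(0,\infty)\times O_+$, and
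H\"ormander's theorem applies there.

By It\^o's formula the measure $\P(X_t\in\mathrm{d}y)\dd t$ is annihilated by
$G^*-\partial_t$ in the sense of distributions. It thus has a smooth density $p$ on
$(0,\infty)\times O_+$. For $\phi\in C_c(O_+)$ the continuous functions
$t\mapsto\E[\phi(X_t)]$ and $t\mapsto\int\phi(y)p(t,y)\dd y$ agree for almost all
$t>0$, hence for all $t>0$. This proves the first assertion. The second one is
Theorem~\ref{thm:identity}(i) with $f=\Delta$.

\textbf{(ii)} Put $v(t,x)=P_t(x,E\setminus(O\cup N))$. We have $v(\cdot,y)=0$ for
$y\in N\cap E$, either vacuously or by Theorem~\ref{thm:identity}(ii). Fix $x\in E$ and
$t>0$. Let $p$ be the density from (i) for a solution with marginals $P_s(x,\cdot)$. By
(i), $v(\cdot,x)$ vanishes outside a countable set. So we can choose $s\in(0,t)$ with
$v(s,x)=0$, and positive numbers $s_n\to s$ with $v(s_n+t-s,x)=0$. The semigroup
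property and Fatou's lemma give
\begin{align*}
  v(t,x)&=\int_{O\cap E}p(s,y)\,v(t-s,y)\dd y\\
  &\le\liminf_n\int_{O\cap E}p(s_n,y)\,v(t-s,y)\dd y
  \le\liminf_nv(s_n+t-s,x)=0 .
\end{align*}

\textbf{(iii)} Let $(t_n,x_n)\to(t,x)$ in $(0,\infty)\times E$, and let $p_n$ and $p$ be
the densities belonging to $x_n$ and $x$. The kernel of $G^*-\partial_t$ is a closed
subspace of the Fr\'echet space $L^1_{\mathrm{loc}}((0,\infty)\times O_+)$, and it
consists of smooth functions. By the closed graph theorem its inclusion into $C^\infty$
is continuous. The sequence $(p_n)$ is bounded in $L^1_{\mathrm{loc}}$, so it is
relatively compact for locally uniform convergence. By weak continuity its only limit
point is $p$. Thus $p_n(t_n,\cdot)\to p(t,\cdot)$ pointwise on $O_+$. These are
probability densities by (ii), and Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
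Condition (c) implies (d), because \eqref{eq:H} provides a nonzero analytic
discriminant. Condition (d) implies (b) by Theorem~\ref{thm:density}(i), and (b)
implies (a).

Assume (a), and let $f\ne0$ be analytic. By Theorem~\ref{thm:identity}(ii), a solution
started in $N(f)\cap E$ would remain in the null set $\{f=0\}$. Hence
$N(f)\cap E=\emptyset$.

It remains to deduce \eqref{eq:H}. Suppose that the maximal dimension $m$ of the span
of $\V$ at a point of $U$ is less than $d$. Choose $Y_1,\dots,Y_m\in\V$ which are
independent at some point. By analyticity they are independent almost everywhere. By
(a) the set $E$ has positive Lebesgue measure, so they are independent at some
$x\in E$. The Lie algebra generated by $\partial_t+V_0,V_1,\dots,V_d$ is the real linear
span of $\partial_t+V_0$ and $\V$. Near $(0,x)$ it defines an involutive distribution of
constant rank $m+1<d+1$. By the Frobenius theorem there is a smooth function $h$ near
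$(0,x)$, with nonvanishing differential, such that
\[
  (\partial_t+V_0)h=0,\qquad V_1h=\dots=V_dh=0 .
\]
The first equation shows that the spatial gradient of $h$ does not vanish. Moreover
$\Gamma(h,h)=0$ and $(\partial_t+G)h=\frac12\sum_i\partial_i(V_ih)=0$. For any solution
started at $x$, the process $h(t,X_t)$ is therefore constant until $(t,X_t)$ leaves a
neighborhood of $(0,x)$. So for all small $t>0$ the law of $X_t$ charges the
hypersurface $\{h(t,\cdot)=h(0,x)\}$. This contradicts (a) and proves (c).

Finally, a Markov solution with absolutely continuous laws yields (a). The converse
follows from (d) and Theorem~\ref{thm:density}(ii).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:ergodic}}

\begin{proof}
An invariant law $\pi$ exists by the Krylov--Bogolyubov theorem. It is absolutely
continuous, since $\pi=\pi P_1$. In particular $E$ has positive Lebesgue measure, and
polynomials are determined by their values on $E$.

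Let $q\ne0$ be a complex polynomial with $Gq=\lambda q$. As $P_t$ is a contraction on
$C(E)$, we have $\operatorname{Re}\lambda\le0$. Suppose $\operatorname{Re}\lambda=0$.
Then $G|q|^2=\Gamma(q,\bar q)$ is nonnegative on $E$ and has $\pi$-integral zero. This
polynomial vanishes on a set of positive measure, hence identically. The martingale
$e^{-\lambda t}q(X_t)$ is then constant, so $P_1(x,\cdot)$ is carried by a level set of
$q$. Consequently $q$ is constant and $\lambda=0$.

The eigenvalue $0$ has no nontrivial Jordan block, again by contractivity. Since $G$
preserves the polynomials of each degree, it follows that $P_tq\to\int q\dd\pi$
uniformly on $E$ for every polynomial $q$. By density the same holds for every
$q\in C(E)$.

By Theorem~\ref{thm:density}(iii) the set $\{P_1\phi:\phi\text{ Borel},\ |\phi|\le1\}$
is equicontinuous, hence relatively compact in $C(E)$. The convergence is uniform on
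this set, which means that $\sup_x\|P_t(x,\cdot)-\pi\|_{\mathrm{TV}}\to0$. The
exponential rate follows from the submultiplicativity of
$t\mapsto\sup_{x,y,A}|P_t(x,A)-P_t(y,A)|$.
\end{proof}

\section{Illustration: Diffusions on polyhedra}\label{sec:polyhedra}

In this and the next section $a$ and $b$ are analytic, an $E$-valued solution is
assumed to start from each point of $E$, and $N=N(\det a)$. The following observation
reduces the computation of $N\cap E$ to a few candidates.

\begin{lemma}\label{lem:strata}
Let $M\subset U$ be a connected submanifold whose tangent space at each point $x$ is
the range of $a(x)$. Then either $M\subset N$ or $M\cap N=\emptyset$.
\end{lemma}

\begin{proof}
Consider an integral curve of some $V_i$, $1\le i\le d$, which starts in $N$. Along it
each function $D\det a$, $D\in\D$, is analytic and vanishes to infinite order at the
starting point. So the local flows of $V_1,\dots,V_d$ preserve $N$. These fields are
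tangent to $M$ and span its tangent spaces. Hence $N\cap M$ is open in $M$. It is also
closed in $M$.
\end{proof}

Let $E$ be a closed convex polyhedron with nonempty interior. Assume that for every
face $F$, including $E$, and every $x$ in the relative interior of $F$, the range of
$a(x)$ is the linear space parallel to $F$. The order at which $a$ degenerates is
arbitrary and may vary along a face. Examples are Wright--Fisher diffusions, and
$a(x)=\operatorname{diag}(x_i^{k_i}\gamma_i(x))$ on $\R_+^d$ with integers $k_i\ge1$ and
$\gamma_i(x)>0$ whenever $x_i>0$. Call a face $F$ \emph{invariant} if $b(x)$ is parallel
to $F$ for all $x\in F$.

\begin{proposition}\label{prop:polyhedra}
The set $N\cap E$ is the union of the proper invariant faces. Hence, for a Markov
solution and $t>0$, the singular part of $P_t(x,\cdot)$ is its restriction to these
faces. There is a transition density if and only if no proper face is invariant.
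\end{proposition}

\begin{proof}
By Lemma~\ref{lem:strata} and closedness, $N\cap E$ is a union of faces. They are
proper, because $\det a\ne0$ in the interior of $E$. Let $F$ be maximal among them and
let $x$ lie in its relative interior. Near $x$ the sets $N\cap E$ and $F$ coincide. By
Theorem~\ref{thm:identity}(ii), an $E$-valued solution started at $x$ stays in $F$ for
a positive time. Thus $G\ell(x)=b(x)\cdot\nabla\ell=0$ for each affine function $\ell$
vanishing on $F$. By continuity of $b$, the face $F$ is invariant.

Conversely, let $F$ be a proper invariant face. At points of $F$ the operator $G$
involves only derivatives along $F$. So the ideal of analytic functions vanishing on
$F$ is $G$-stable. It contains $\det a$, and therefore $F\subset N$. The remaining
assertions follow from Theorems~\ref{thm:density} and~\ref{thm:criterion}.
\end{proof}

\section{Illustration: Diffusions on positive semidefinite matrices}
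\label{sec:matrices}

Identify $U=\Sym^n$ with $\R^d$, $d=n(n+1)/2$, and let $E=\Sym^n_+$. Consider
\begin{equation}\label{eq:matrix}
  \mathrm{d}X_t=b(X_t)\dd t+\sqrt{X_t}\dd W_t+\mathrm{d}W_t^\top\sqrt{X_t},
\end{equation}
where $W$ is an $n\times n$ Brownian motion. Here
\begin{equation}\label{eq:matrixGamma}
  \Gamma(x_{ij},x_{kl})
  =x_{ik}\delta_{jl}+x_{il}\delta_{jk}+x_{jk}\delta_{il}+x_{jl}\delta_{ik}.
\end{equation}
Assume the drift condition
\begin{equation}\label{eq:inward}
  v^\top b(x)v\ge n-1\qquad
  \text{for all }x\in\Sym^n_+\text{ and all unit vectors }v\in\ker x .
\end{equation}
For affine $b$ this is the admissibility condition of \cite{CFMT}, where the
corresponding Markov solution is constructed. Every affine diffusion on $\Sym^n_+$ with
an invertible diffusion parameter takes the form \eqref{eq:matrix} after a congruence
transformation. The law is explicit for Wishart processes \cite{Bru}, and the boundary
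is not reached from the interior if the constant part of the drift dominates
$(n+1)\,\mathrm{Id}$ \cite{MPS}. The next result needs neither restriction.

\begin{proposition}
A Markov solution of \eqref{eq:matrix} on $\Sym^n_+$ has a transition density if and
only if the inequality in \eqref{eq:inward} is strict for at least one pair $(x,v)$.
\end{proposition}

\begin{proof}
Let $M_r$ be the connected manifold of positive semidefinite matrices of rank $r$. By
\eqref{eq:matrixGamma} the range of $a(x)$ is $\{ux+xu:u\in\Sym^n\}$. For $x\in M_r$ this
is the tangent space of $M_r$. In particular the zeros of $\det a$ in $E$ form the
boundary $\partial E$. By Lemma~\ref{lem:strata} and closedness, $N\cap E$ is empty or
equals $M_0\cup\dots\cup M_r$ for some $r\le n-1$.

Let $x\in M_r$ with $r\le n-1$, and let $v\in\ker x$ be a unit vector. Orthogonal
changes of basis preserve \eqref{eq:matrixGamma}. So we may take
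$x=\operatorname{diag}(\lambda_1,\dots,\lambda_r,0,\dots,0)$ and $v=e_k$, where $k=r+1$.
The leading principal minor $\mu$ of order $k$ satisfies
\[
  \mu(x+h)=\lambda_1\cdots\lambda_r
  \Big(h_{kk}+\sum_{i\le r}\frac{h_{ii}h_{kk}-h_{ik}^2}{\lambda_i}\Big)+O(|h|^3).
\]
At $x$ we have $\Gamma(x_{kk},\cdot)=0$ and $\Gamma(x_{ik},x_{ik})=\lambda_i$ for
$i\le r$. Hence
\begin{equation}\label{eq:minor}
  G\mu(x)=\lambda_1\cdots\lambda_r\big(v^\top b(x)v-r\big).
\end{equation}

Suppose that $N\cap E=M_0\cup\dots\cup M_r$. By Theorem~\ref{thm:identity}(ii), an
$E$-valued solution started at $x\in M_r$ satisfies $\mu(X)\equiv0$, so that $G\mu(x)=0$.
By \eqref{eq:minor} and \eqref{eq:inward} we get $r=n-1$, and equality holds in
\eqref{eq:inward} on $M_{n-1}$. Approximating a general pair $(x,v)$ by
$(x+\varepsilon(\mathrm{Id}-vv^\top),v)$ shows that equality holds for all pairs.

Conversely, suppose that equality always holds. Then $G\det=0$ on $M_{n-1}$ by
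\eqref{eq:minor}, and $\Gamma(\det,\cdot)=0$ there because the $V_i$ are tangent to
$M_{n-1}$. Near a point of $M_{n-1}$, an analytic function $g$ vanishing on $\partial E$
is a smooth multiple of $\det$. By \eqref{eq:leibniz}, $Gg$ then vanishes on $M_{n-1}$,
and so on its closure $\partial E$. The ideal of all such $g$ is thus $G$-stable. It
contains $\det a$, and therefore $\partial E\subset N$.

We have shown that $N\cap E=\emptyset$ exactly when \eqref{eq:inward} is strict for some
pair. Theorem~\ref{thm:criterion} completes the proof.
\end{proof}

\end{document}
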